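\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}

\title{Short Proofs of Two Barriers for the Matroid Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahrani, Beyhaghi, Singla, and Weinberg~\cite{BBSW} proved in 2021 that no algorithm in a broad greedy class is constant-competitive for the matroid secretary problem. We give a short proof of their theorem. After adding many parallel edges to their hard instance, it is enough to examine the algorithm at a single stopping time, and no concentration inequality is needed.

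We also give a short proof of their second barrier, for randomized partition algorithms. It improves their $O(n^{-1/8})$ bound on probability-competitiveness for the complete graph $K_n$ to the tight $O(1/n)$.
\end{abstract}

\section{Introduction}

When all weights are known, a max-weight basis of a matroid can be found greedily. The \emph{Matroid Secretary Problem} of Babaioff et al.~\cite{BIKK} asks how much of this weight can be collected when the elements arrive in random order and each must be accepted or rejected on arrival. Writing $\OPT$ for the max-weight basis and $\ALG$ for the accepted set, there are two standard measures of success.

\begin{definition}[Competitiveness]
An algorithm is \emph{$\alpha$-utility-competitive} if $\E[w(\ALG)]\ge\alpha\, w(\OPT)$ on every instance. It is \emph{$\alpha$-probability-competitive} if, on every instance, $\Prob[e\in\ALG]\ge\alpha$ for each $e\in\OPT$.
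\end{definition}

Singla~\cite{Singla} recently gave a $1/4$-probability-competitive algorithm for all matroids, and Huang~\cite{Huang} obtained the optimal constant $1/\e$. Two earlier theorems of Bahrani, Beyhaghi, Singla, and Weinberg~\cite{BBSW} explain why the most obvious approaches could not give such guarantees. We reprove both from first principles.

\subsection{Greedy Algorithms}

A greedy algorithm, in the sense of~\cite{BBSW}, first observes a sample. It then keeps an independent set made of its accepted elements and some samples, and accepts an arrival exactly when the arrival extends this set or can displace a lighter sample. The algorithm may change the stored samples at any time, and a lower bound must handle every way of doing so.

\begin{mainresult}[Informal, see Theorem~\ref{thm:greedy}]
On a graphic matroid of rank $n+1$, every greedy algorithm has utility-competitive ratio $O(n^{-1/2})$.
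\end{mainresult}

The proof in~\cite{BBSW} uses the hat graph, in which many two-edge paths join the ends of one very heavy edge. The algorithm can save room for that edge by building a \emph{blocker}, but only by going unprotected for a while. The analysis tracks the position of the blocker and the total unprotected time, bounds three failure probabilities using concentration inequalities, and balances the bounds against each other.

We keep this tradeoff but make it one-sided. We add so many medium-weight \emph{decoys} parallel to the heavy edge that almost every arrival is a decoy. While the algorithm stores a decoy, it cannot build a blocker. The first time it does not store one, it almost certainly has to accept one.

\subsection{Randomized Partition Algorithms}

A randomized partition algorithm splits the ground set before seeing any weights and runs Dynkin's single-choice algorithm~\cite{Dynkin} on each part. This suffices for constant utility-competitiveness on graphic matroids~\cite{KP}. In contrast, Bahrani et al.\ bound the probability-competitive ratio on $K_n$ by $O(n^{-1/8})$.

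\begin{mainresult}[Informal, see Theorem~\ref{thm:partition}]
The best probability-competitive ratio of a randomized partition algorithm on $K_n$ is $\Theta(1/n)$.
\end{mainresult}

We use their random broom, and replace their recurrence and its inductive solution by a count of out-degrees in a tournament.

\subsection{Related Work and Brief Summary}

The closest work is~\cite{BBSW}, and we know of no other proof of its greedy barrier. The hat originates in~\cite{BIKK}, where it defeats one particular algorithm. From~\cite{BBSW} we take the language of claws and blockers, the focus on claws whose lower edge arrives first, and the insight that protection prevents new blockers from forming. Park~\cite{Park} quotes the barrier without reproving it, and uses a modified hat against an algorithm outside the greedy class. Our Lemma~\ref{lem:card} is the well-known ``next card red'' puzzle; see Winkler~\cite{Winkler}. What we add is the decoys and the reduction to this puzzle.

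Abdolazimi et al.~\cite{AKKO} prove a utility barrier for partition-based algorithms on complete binary matroids. Their proof orients pairs of elements using three-element circuits and counts degrees, and Section~\ref{sec:partition} uses the same kind of device. The degree inequality there is the easy direction of Landau's theorem on tournament scores~\cite{Landau}. None of our proofs relies on a cited result.

\section{Preliminaries}

A matroid is known in advance, and its elements have fixed, unknown weights $w(e)\ge0$. Each element $e$ arrives at an independent uniform time $t(e)\in[0,1]$ and reveals its weight. We ignore coincidences of times, which have probability zero. Decisions are immediate and final, and the accepted set must stay independent. Let $V_t$ be the set of elements arriving strictly before time $t$, and let $A_t\subseteq V_t$ be the accepted ones. All our matroids are graphic: the elements are the edges of a graph, and the independent sets are the forests.

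We need one fact about random orders.

\begin{lemma}[Next card]\label{lem:card}
A uniformly shuffled deck of $N$ cards, $k$ of them red, is revealed one card at a time. At most once, based on the cards seen so far, a player may bet on the next card. The probability that the player bets and that card is red is at most $k/N$.
\end{lemma}
\begin{proof}
Given the cards seen before the bet, the remaining cards are in uniformly random order. Hence
\[
\Prob[\text{bet, and the next card is red}]=\Prob[\text{bet, and the last card is red}]\le k/N.\qedhere
\]
\end{proof}

\section{Greedy Algorithms}\label{sec:greedy}

\subsection{The Class of Greedy Algorithms}

The following is the framework of~\cite[Algorithm~1]{BBSW}.

\begin{definition}\label{def:greedy}
A (possibly randomized) algorithm is \emph{greedy} if it operates as follows.
\begin{enumerate}[(i)]\itemsep0em
\item It chooses a time $T$ and rejects the elements of $S:=V_T$, called \emph{samples}.
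\item At each time $t>T$ it holds an independent set $I_t$ that spans $V_t$ and satisfies $A_t\subseteq I_t\subseteq A_t\cup S$. This set may depend on $t$, on the algorithm's coins, and on everything observed strictly before $t$.
\item It accepts an element $e$ arriving at time $t>T$ exactly when $e$ lies in the max-weight basis of the matroid obtained by restricting to $I_t\cup\{e\}$ and contracting $A_t$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:greedy}
For every $n\ge2$ there is a weighted graphic matroid of rank $n+1$ on which every greedy algorithm satisfies
\[
\frac{\E[w(\ALG)]}{w(\OPT)}\le\sqrt{\frac{\pi}{2n}}+\frac5n .
\]
In particular, no greedy algorithm achieves a constant utility-competitive ratio.
\end{theorem}

We use property (iii) in the following form, which holds however ties are broken.

\begin{observation}[Cycle rule]
Let an edge $e$ arrive at time $t>T$. If $I_t\cup\{e\}$ is a forest, then $e$ is accepted. Otherwise, let $C$ be its unique cycle. Then $e$ is accepted if some sample on $C$ is strictly lighter than $e$, and rejected if all samples on $C$ are strictly heavier than $e$.
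\end{observation}
\begin{proof}
In the first case, the only basis in (iii) contains $e$. In the second, a max-weight basis omits just one edge, a lightest edge of $C\setminus A_t$. This set consists of $e$ and the samples on $C$.
\end{proof}

\subsection{Hard Instance: The Hat with Decoys}

The graph has vertices $a,b,v_1,\dots,v_n$ and the following $(n+1)^2$ edges.
\begin{center}
\begin{tabular}{lcc}
edges & endpoints & weight\\\hline
the \emph{infinity edge} $e_\infty$ & $a,b$ & $n^2$\\
an \emph{upper edge} $e_i$ for each $i\in[n]$ & $a,v_i$ & $3$\\
$n^2$ parallel \emph{decoys} & $a,b$ & $2$\\
a \emph{lower edge} $e'_i$ for each $i\in[n]$ & $b,v_i$ & $1$
\end{tabular}
\end{center}
The pair $\{e_i,e'_i\}$ is \emph{claw} $i$. The only paths from $a$ to $b$ are the infinity edge, the decoys, and the claws.

Write $t_\infty:=t(e_\infty)$. Call claw $i$ \emph{timely} if $T<t(e'_i)<t(e_i)<t_\infty$. Call an arrival at time $t>T$ \emph{exposed} if $I_t$ contains no decoy. Consider two events:
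\begin{itemize}\itemsep0em
\item $B_1$: there is an exposed arrival, and the first one is not a decoy.
\item $B_2$: $t_\infty>T$, and no claw is timely.
\end{itemize}

\begin{lemma}\label{lem:win}
If a greedy algorithm accepts $e_\infty$, then $B_1$ or $B_2$ occurs.
\end{lemma}
\begin{proof}
Suppose that $e_\infty$ is accepted and neither event occurs. Then $t_\infty>T$, so some claw $i$ is timely. Since the accepted edges form a forest containing $e_\infty$, the algorithm never accepts a decoy or both edges of a claw. In particular, any decoy in any $I_t$ is a sample.

\emph{Some arrival before $t_\infty$ is exposed.} The edge $e'_i$ is the first to arrive at $v_i$, so it closes no cycle and is accepted. Hence $e_i$ is rejected. If the arrival of $e_i$ were not exposed, then $e_i$ would close a triangle with $e'_i$ and a lighter sampled decoy, and would be accepted. So the first exposed arrival comes at a time $\tau\le t(e_i)<t_\infty$. As $B_1$ fails, it is a decoy.

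\emph{This decoy cannot be rejected.} Its rejection requires an $a$--$b$ path in $I_\tau$ with no sample of weight $1$. Since $I_\tau$ contains neither $e_\infty$ nor a decoy, the path is a claw $j$. Its lower edge $e'_j$ is not a sample, so it was accepted at some time $s\in(T,\tau)$. Its upper edge $e_j$ is then not accepted, so it is a sample.

Now $I_s$ contains $e_j$, because $I_s$ spans $V_s$ and $e_j$ is the only edge of $V_s$ at $v_j$. It also contains a decoy, because $s<\tau$. Thus $e'_j$ closed a triangle with two heavier samples and was rejected, a contradiction.
\end{proof}

\subsection{Main Result: Ruling out Greedy Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Fix the algorithm's coins, and with them $T$.\footnote{The proof also allows $T$ to be a stopping time. The bound on $B_1$ is unchanged. For $B_2$, reflect all arrival times after $T$ by $t\mapsto 1+T-t$. This preserves their distribution and maps $B_2$ into the event that no claw has $t_\infty<t(e_i)<t(e'_i)$, which has probability $\int_0^1(1-s^2/2)^n\,ds$.}

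To bound $B_1$, condition on the unordered set of arrival times. The order of the edges is still uniform, and whether the next arrival is exposed is determined by the earlier arrivals. Color the $2n+1$ non-decoys red and bet on the first exposed arrival. By Lemma~\ref{lem:card},
\[
\Prob[B_1]\le\frac{2n+1}{(n+1)^2}\le\frac2n .
\]
Given $t_\infty=T+s$ with $s>0$, the claws are timely independently, each with probability $s^2/2$. So
\begin{equation}\label{eq:timely}
\Prob[B_2]=\int_0^{1-T}\Bigl(1-\frac{s^2}{2}\Bigr)^n ds\le\int_0^\infty \e^{-ns^2/2}\,ds=\sqrt{\frac{\pi}{2n}} .
\end{equation}
Finally, $w(\OPT)=n^2+3n$, while the accepted edges other than $e_\infty$ weigh at most $3(n+1)\le\frac3n\,w(\OPT)$. By Lemma~\ref{lem:win}, $\E[w(\ALG)]/w(\OPT)\le\Prob[B_1]+\Prob[B_2]+3/n$.
\end{proof}

The parallel edges are only a convenience. Appendix~\ref{app:simple} adapts the argument to the original hat, which is a simple graph.

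\section{Randomized Partition Algorithms}\label{sec:partition}

\subsection{Defining the Class}

On a set of $m$ elements, \emph{Dynkin's algorithm} samples and rejects the first $\mathrm{Binom}(m,1/\e)$ arrivals. It then accepts the first element that is the heaviest so far. Note that each element is sampled independently with probability $1/\e$.

A partition of the ground set is \emph{valid} if running Dynkin's algorithm on each part always yields an independent union, whatever the weights and the order. A \emph{randomized partition algorithm} draws a valid partition independently of the weights and outputs this union.

As observed in~\cite{BBSW}, in a valid partition of the edges of $K_n$ \emph{each triangle has two edges in a common part}. Otherwise its three edges could each arrive first in their parts, with empty samples, and all be accepted.

\begin{theorem}\label{thm:partition}
Let $n\ge3$. If a randomized partition algorithm is $\alpha$-probability-competitive on $K_n$, then $\alpha\le4\e/(n-1)$. Some such algorithm achieves $\alpha=(1-1/\e)/n$.
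\end{theorem}

\subsection{Proof of Theorem~\ref{thm:partition}}

Fix a vertex $r$ and choose another vertex $u$ uniformly at random. Give the \emph{handle} $ru$ weight $1$. For each remaining vertex $x$, an independent fair coin selects $rx$ or $ux$ as the \emph{leg} of $x$, of weight $2$. All other edges have weight $0$. The handle and legs form a spanning tree, the \emph{broom}, which is $\OPT$.

Fix a valid partition. For distinct vertices $y,x\ne r$, draw an arc $y\to x$ if $rx$ or $yx$ lies in the same part as $ry$. The triangle $rxy$ has two edges in a common part, so $y\to x$ or $x\to y$. List the out-degrees as $d_1\le\dots\le d_{n-1}$. There are at least $\binom j2$ arcs among the first $j$ vertices in this list, so $d_j\ge(j-1)/2$.

Now condition on $u$. For each $x$ with $u\to x$, independently, the leg of $x$ lies in the handle's part and is sampled there with probability at least $1/(2\e)$. A single such leg prevents the handle from being accepted. With $q:=1-1/(2\e)$, this gives
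\[
\Prob[\text{the handle is accepted}]\le\frac1{n-1}\sum_{j=1}^{n-1}q^{d_j}
\le\frac{1}{(n-1)(1-\sqrt q)}\le\frac{2}{(n-1)(1-q)}=\frac{4\e}{n-1}.
\]
The bound survives averaging over the algorithm's partition, and therefore holds for some fixed broom.

For the second claim, choose a uniformly random matching with $\lfloor n/2\rfloor$ edges. Make each of its edges a part, and put all other edges in one further part. This is valid, since every cycle has at least two edges outside the matching. Any given edge is in the matching with probability at least $1/n$, and is then accepted with probability $1-1/\e$. \qed

\section{Conclusion}

Each barrier of~\cite{BBSW} comes down to an elementary fact. A greedy algorithm fails because it cannot predict the next card of a shuffled deck, and a partition algorithm fails because few vertices of a tournament have small out-degree. The second bound is tight up to a constant. We do not know whether other matroids of rank $n$ force greedy algorithms substantially below $n^{-1/2}$.

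\appendix
\section{The Hat without Decoys}\label{app:simple}

This appendix is not needed for Theorem~\ref{thm:greedy}. It shows that on the instance of~\cite{BBSW}, the upper edges of half-accepted claws can play the role of the decoys. Here $T$ is chosen before the arrivals.

\begin{proposition}
Take the hat with $m\ge2n^6+n$ claws, no decoys, and weights $w(e_1)>\dots>w(e_m)>w(e'_1)>\dots>w(e'_m)$. Every greedy algorithm accepts $e_\infty$ with probability $O(n^{-1/2})$.
\end{proposition}
\begin{proof}
Fix the coins and let $\delta:=n^{-2}$. We may assume $T\le1-2\delta$, since otherwise $\Prob[t_\infty>T]\le2\delta$. Call claws $1,\dots,n$ \emph{left} and the others \emph{right}. Let
\[
D:=\{e_j: j>n,\ T<t(e'_j)<T+\delta<t(e_j)\},
\]
and let $F$ consist of $D$ and the edges of left claws that arrive after $T+\delta$. A \emph{blocker} is a claw with a sampled upper edge and an accepted lower edge. Now call an arrival at time $t$ \emph{exposed} if it belongs to $F$ and $I_t$ contains no blocker. We discard four events.
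\begin{enumerate}\itemsep0em
\item $|D|<n^2$. As $|D|$ is binomial with mean at least $2n^6\delta^2=2n^2$, Chebyshev's inequality bounds the probability by $2/n^2$.
\item An edge of a left claw arrives in $[T,T+\delta]$. This has probability at most $2/n$.
\item $|D|\ge n^2$, and the first exposed arrival exists and is not in $D$. Condition on the history up to $T+\delta$, which determines $D$ and $F$, on all arrival times outside $F$, and on the unordered set of arrival times of $F$. Lemma~\ref{lem:card}, with deck $F$, bounds the probability by $2n/n^2$.
\item $t_\infty>T$ and no left claw is timely. This is bounded by~\eqref{eq:timely}.
\end{enumerate}
Suppose that none of these occurs and $e_\infty$ is accepted, so that no claw is fully accepted.

No exposed arrival precedes $t_\infty$. Indeed, the first would be some $e_j\in D$, whose lower edge was accepted as the first edge at $v_j$. Any cycle closed by $e_j$ runs through a second claw. That claw is neither a blocker nor fully accepted, so its lower edge is a sample lighter than $e_j$. Thus $e_j$ would be accepted, completing claw $j$.

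Hence every edge of a left claw arriving in $(T,t_\infty)$ finds a blocker in $I_t$. If it is a lower edge whose upper edge is a sample, then $I_t$ contains that sample by the spanning property. The lower edge then closes a cycle whose only samples are upper edges, and is rejected. So all blockers before $t_\infty$ are right claws.

Finally, take a timely left claw. Its lower edge closes no cycle and is accepted. Its upper edge closes a cycle through the lighter sampled edge of a right blocker, and is accepted too. This is a contradiction.
\end{proof}

\end{document}
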